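\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\bbone{{\mathbf 1}}
\def\Var{\operatorname{Var}}
\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On Optimal Wasserstein and Kolmogorov Bounds in the Limit Theorems of Khintchine and L\'evy\thanks{Keywords: Infinite Divisibility, Self-decomposability, Rates of Convergence, Wasserstein Distance, Kolmogorov Distance, Modulus of Smoothness.\newline\indent MSC 2020: 60E07, 60E10, 60F05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
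\maketitle

\begin{abstract}
We determine how far a sum of independent random variables can be from a given self-decomposable law, when the tails of the summands add up to nearly those of the L\'evy measure. In the Wasserstein distance, the Kolmogorov distance and all the $L^p$ distances between them, the answer is a modulus of smoothness of the limiting distribution function. The upper bound has an absolute constant, requires neither moments nor a bounded density, and contains the Berry--Esseen inequality. A matching lower bound holds for each target whose relevant moments exist. In particular, the smooth Wasserstein estimate of Arras and Houdr\'e holds with no loss of order in the Wasserstein distance when the limiting density is bounded, and in the Kolmogorov distance when it is Lipschitz.
\end{abstract}

\section{Introduction}
By the theorems of Khintchine and L\'evy, the row sums of null arrays have infinitely divisible limits, and normed partial sums have self-decomposable ones. For a normal limit, the Berry--Esseen inequality gives the speed of convergence, and much is known for stable limits \cite{CW}. For more general limits, Kolmogorov bounds go back to Shapiro \cite{Sh}, Boonyasombut and Shapiro \cite{BoSh} and Hern \cite{He}. They rest on Esseen's smoothing inequality, which calls for a bounded density and introduces fractional powers of the error terms.

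Extending the work of Xu \cite{Xu} on symmetric stable laws, Arras and Houdr\'e \cite{AH} developed Stein's method for self-decomposable laws with finite mean and no Gaussian component. Their main approximation result, \cite[Theorems 6.1 and 6.2]{AH}, is linear in an $L^1$ discrepancy between kernels, but it holds in the smooth distance $d_{W_2}$, whose test functions have two bounded derivatives. It also compares every summand with the same fraction $\nu/n$ of the L\'evy measure, so that it may fail to vanish along a convergent sequence. The method has since been carried to higher dimensions and to non-integrable targets \cite{AH2,AH3,Ar}. For general self-decomposable targets the linear bounds of these works are again in smooth distances. Sharp bounds in stronger distances are available for particular families, notably stable laws \cite{Xu,CNX,Ar} and Dickman laws \cite{BhSc,Bh}. Wasserstein estimates between two infinitely divisible laws with a Gaussian factor are given in \cite{Au}.

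The purpose of this paper is to find the optimal bound, in the non-smooth distances, for every self-decomposable target $X$. Let $S=c_0+Z_1+\dots+Z_n$ have independent summands, and let $R$ be the difference between the sum of their tails and the tail of $\nu$. Set
\begin{equation}\label{eq:D}
D_m=\int_\bbr|t|^{m-1}|R(t)|dt+\sum_{k=1}^n\bbe|Z_k|\,\bbe|Z_k|^{m-1}.
\end{equation}
In the setting of \cite{AH}, and when $\bbe S=\bbe X$, we prove that the distribution functions satisfy
\begin{equation}\label{eq:intro}
\|F_S-F_X\|_{L^p}\le C\sup_{|t|\le\sqrt{D_2}}\|F_X(\cdot+t)-2F_X+F_X(\cdot-t)\|_{L^p},\qquad 1\le p\le\infty,
\end{equation}
with $C$ absolute. The left-hand side is the Wasserstein distance $W_1$ for $p=1$ and the Kolmogorov distance $d_K$ for $p=\infty$. For each $X$, each $p$ and each prescribed bound on $D_2$, the inequality is attained up to an absolute factor. A third order version, based on $D_3$, allows a Gaussian component, and a truncated version needs no moments.

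The paper is arranged as follows. Section~\ref{sec:pre} defines the discrepancies and gathers the analytic tools. No Stein equation is solved; we split the laws into low and high frequencies. Section~\ref{sec:low} treats the low frequencies for any infinitely divisible target, which already removes self-decomposability and integrability from the $d_{W_2}$ bound of \cite{AH}. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}. Its key step shows that the sum, which may be discrete, inherits the smoothness of the target at the scale of the discrepancy. Section~\ref{sec:opt} gives the lower bounds and shows that infinite divisibility alone is not enough. Section~\ref{sec:app} draws the consequences, including the comparison with \cite{AH}. A technical lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}
Throughout, $X\sim ID(b,\sigma^2,\nu)$ is non-degenerate, with law $\mu$ and characteristic function
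\[
\hat\mu(\xi)=\exp\Big(ib\xi-\frac{\sigma^2\xi^2}2+\int_\bbr(e^{i\xi u}-1-i\xi u\bbone_{|u|\le1})\nu(du)\Big).
\]
By \cite[Corollary 15.11]{Sa}, $X$ is self-decomposable if and only if $\nu(du)=\psi(u)du/|u|$ with $\psi$ nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The sum $S=c_0+\sum_{k=1}^nZ_k$ has law $\rho$, the independent summands have laws $\rho_k$, and $\nu_S$ is the restriction of $\sum_k\rho_k$ to $\bbr\setminus\{0\}$. Thus $R(t)=(\nu_S-\nu)((t,\infty))$ for $t>0$, and $R(t)=(\nu_S-\nu)((-\infty,t))$ for $t<0$. The concentration function of a random variable $Y$ is $Q(Y,t)=\sup_x\bbp(x\le Y\le x+t)$.

{\it From now on, $m\in\{2,3\}$ and $p\in[1,\infty]$. The letter $C$ denotes positive absolute constants, which may change from line to line.}

The quantity $D_m$ is used under the following condition.
\begin{itemize}
\item[$(M_2)$] $X$ and the $Z_k$ are integrable, $\bbe S=\bbe X$, and $\sigma=0$.
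\item[$(M_3)$] $X$ and the $Z_k$ are square integrable, $\bbe S=\bbe X$, and $\Var S=\Var X$.
\end{itemize}
To dispense with moments, fix $N>0$ and let
\[
\tau(x)=(-N)\vee(x\wedge N),\qquad |x|_N=|x|\wedge N,\qquad \ell(x)=\min(|x|,N^{1-1/p}|x|^{1/p}).
\]
Thus $|x|_N\le\ell(x)\le|x|$, the two extremes corresponding to $p=\infty$ and $p=1$. With $c_k=\bbe\tau(Z_k)$, $k\ge1$, the errors in the truncated mean and variance are
\[
\beta_1=\sum_{k=0}^nc_k-b-\int(\tau(u)-u\bbone_{|u|\le1})\nu(du),\qquad
\beta_2=\sum_{k=1}^n\Var\tau(Z_k)-\sigma^2-\int\tau^2d\nu.
\]
A \emph{matching} is a measure $\pi$ on $\bbr^2\setminus\{0\}$ whose marginals agree, off the origin, with $\nu_S$ and $\nu$ (see \cite{GHKK} for such couplings of L\'evy measures). Set
\[
\mathcal T=\inf_\pi\int\ell(z-u)(|z|_N\vee|u|_N)^{m-1}\pi(dz,du),\qquad
\mathcal E=\sum_{k=1}^n\bbe\ell(Z_k)\,\bbe|Z_k|_N^{m-1},
\]
and
\begin{equation}\label{eq:Delta}
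\Delta=\Delta_{m,p,N}=N^{m-1}|\beta_1|+N^{m-2}|\beta_2|+\mathcal T+\mathcal E.
\end{equation}
Since $X$ is non-degenerate, $\Delta>0$. In Sections~\ref{sec:low} and \ref{sec:main} and in the Appendix, $\pi$ is a fixed matching of cost at most $2\Delta$. Let $f=f\circ\tau$ be Lipschitz, with $f(0)=0$ and $|f'(x)|\le L|x|^{m-1}$ a.e. As $|\tau(z)-\tau(u)|\le2\ell(z-u)$,
\begin{equation}\label{eq:T}
\Big|\int fd\nu_S-\int fd\nu\Big|\le2L\Delta.
\end{equation}

\begin{lem}\label{lem:comp}
(i) If $m=2$, $\sigma=0$, and $X$ and the $Z_k$ are integrable, then
\[
\Delta\le C\Big(N|\bbe S-\bbe X|+\int|t|_N|R(t)|dt+\sum_k\bbe|Z_k|\,\bbe|Z_k|_N\Big).
\]
(ii) Under $(M_m)$, $\Delta\le CD_m$ for all $N$ and $p$.
\end{lem}

\begin{proof}
Match the two measures on each half-line through the generalized inverses of their tails. Then $zu\ge0$ a.e., and for a.e.\ $t$ the pairs separated by $t$ have mass $|R(t)|$. For $0\le u<z$, the bound $|t|_N\ge(t/z)|z|_N$ on $[0,z]$ gives $m\int_u^z|t|_N^{m-1}dt\ge(z-u)|z|_N^{m-1}$. Hence $\mathcal T\le m\int|t|_N^{m-1}|R(t)|dt$. Moreover,
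\[
\beta_1=\bbe S-\bbe X-\int_{|t|>N}\operatorname{sgn}(t)R(t)dt,\qquad
\beta_2=2\int_{-N}^N|t|R(t)dt-\sigma^2-\sum_{k\ge1}c_k^2.
\]
This proves (i), and (ii) for $m=2$. Under $(M_3)$, subtracting $\Var S-\Var X=0$ gives
\[
\beta_2=-2\int_{|t|>N}|t|R(t)dt+\sum_{k\ge1}\big((\bbe Z_k)^2-c_k^2\big),
\]
and $|(\bbe Z_k)^2-c_k^2|\le2\bbe|Z_k|\,\bbe Z_k^2/N$. So $N|\beta_2|\le2D_3$.
\end{proof}

As in Le Cam \cite{LC}, we compute in the Banach algebra of finite signed measures. Products and exponentials refer to convolution, $1=\delta_0$, and $\|A\|$ is the total variation norm. We write $|A|_p$ for the $L^p$ norm of $x\mapsto A((-\infty,x])$. Then $|AB|_p\le|A|_p\|B\|$, and
\begin{equation}\label{eq:interp}
|A|_p\le s^{1/p}\big(|A|_1/s+|A|_\infty\big),\qquad s>0.
\end{equation}
The operator $\partial=-d/dx$ multiplies $\hat A(\xi)=\int e^{i\xi x}A(dx)$ by $i\xi$. The modulus of smoothness of order $m$ of $F_X$ is
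\[
\omega(s)=\omega_{m,p}(s)=\sup_{|t|\le s}|(\delta_t-1)^m\mu|_p .
\]
It satisfies $\omega(\lambda s)\le(1+\lambda)^m\omega(s)$.

Fix a real even Schwartz function $\Phi$ with $\hat\Phi=1$ on $[-1,1]$ and $\hat\Phi=0$ off $(-2,2)$. Let $\Phi_s$ be the measure $\Phi(x/s)dx/s$, and put
\[
H_s=1-\Phi_s,\qquad P_s=\Phi_{s/2}-\Phi_s=\Phi_{s/2}H_s.
\]
Then $H_s=H_sH_{2s}$, and $\hat P_s$ is supported in $\{1/s\le|\xi|\le4/s\}$. By scaling, for $1\le j\le3$,
\[
\|H_s\|\le C,\qquad |H_s|_p\le Cs^{1/p},\qquad |\partial^j\Phi_s|_p\le Cs^{1/p-j},\qquad |P_s|_p\ge s^{1/p}/C.
\]
We also use the Carlson--Beurling inequality
\begin{equation}\label{eq:CB}
\|f\|_{L^1}\le C\|\hat f\|_{L^2}^{1/2}\|\hat f'\|_{L^2}^{1/2}.
\end{equation}
Applied to $(1-\hat\Phi(\xi))/(i\xi)^j$, it shows that
\begin{equation}\label{eq:Bohr}
H_s=s^j\partial^jK\quad\text{for some $K$ with }\|K\|\le C,\qquad1\le j\le3.
\end{equation}
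Finally, we need the classical inequality of Jackson type
\begin{equation}\label{eq:Jack}
|\mu H_s|_p+s^m|\partial^m\mu\Phi_s|_p\le C\omega(s).
\end{equation}
To see it, let $T$ be a sum of $m$ independent variables uniform on $[0,s]$, and form the Steklov mean $G=\mu-\mu\,\bbe(1-\delta_T)^m$. Since $\partial^m\bbe\delta_{jT}=(js)^{-m}(\delta_{js}-1)^m$, we have $|\mu-G|_p+s^m|\partial^mG|_p\le C\omega(s)$. Now write $\mu=(\mu-G)+G$ and use \eqref{eq:Bohr}.

\section{Low Frequencies and Infinitely Divisible Limits}\label{sec:low}
In this section $X$ is any infinitely divisible variable. Let $\eps\in(0,1/32]$ be an absolute constant, small enough for the two further requirements met in the next proof and in the Appendix. We work at a scale $r$ such that
\begin{equation}\label{eq:H}
0<r\le N,\qquad\Delta\le\eps r^m.
\end{equation}
Let $\mathcal H_m$ be the set of $h\in C^m(\bbr)$ with $\|h^{(j)}\|_\infty\le1$ for $0\le j\le m$. The norm $A\mapsto\sup_{h\in\mathcal H_m}|\int hdA|$ defines the smooth Wasserstein distance $d_{W_m}$. Let $\|\cdot\|_*$ be this norm, or $|\cdot|_p$, or $\|\cdot\|$. A measure $B$ with compactly supported Fourier transform is called \emph{$\kappa$-regular} for $\|\cdot\|_*$ if
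\begin{equation}\label{eq:reg}
\|(\delta_t-1)B\|_*\le\kappa N^{m-1}\ell(t)\quad(t\in\bbr),\qquad\|\partial^jB\|_*\le\kappa N^{m-j}\quad(1\le j\le m).
\end{equation}

\begin{lem}\label{lem:low}
Assume \eqref{eq:H}. If $\mu\Phi_r$ is $\kappa$-regular, then $\|(\rho-\mu)\Phi_r\|_*\le C\kappa\Delta$.
\end{lem}

\begin{proof}
Let $\Lambda_k=\rho_k-1$. Since $(\bbe|Z_k|_N)^m\le\mathcal E$, we have $\|\Lambda_k\Phi_{r/2}\|\le C\bbe|Z_k|_N/r\le1/2$ for $\eps$ small. Hence
\[
G_k=\sum_{j\ge m}\frac{(-1)^{j-1}}j(\Lambda_k\Phi_{r/2})^{j-m}
\]
has norm at most $1$. Put $\Xi_x=\delta_x-\sum_{0\le j<m}\tau(x)^j\partial^j/j!$ and
\[
\Gamma=\beta_1\partial+\int(\Xi_z-\Xi_u)\pi(dz,du)+\sum_k\Lambda_k^mG_k+\Gamma_m,
\]
where
\[
\Gamma_2=-\frac{\sigma^2}2\partial^2,\qquad\Gamma_3=\frac{\beta_2}2\partial^2-\frac12\sum_k(\Lambda_k+c_k\partial)(\Lambda_k-c_k\partial).
\]
Expanding $\ln(1+\hat\Lambda_k)$ shows that $\hat\rho=\hat\mu e^{\hat\Gamma}$ on $[-2/r,2/r]$. We claim that
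\begin{equation}\label{eq:Gamma}
\|\Gamma B\|_*\le C\kappa\Delta\quad\text{whenever $B$ is $\kappa$-regular}.
\end{equation}

The terms in $\beta_1$ and $\beta_2$ are covered by \eqref{eq:reg}. So is $\Gamma_2$, because for $m=2$ the definition of $\beta_2$ and \eqref{eq:T}, with $f=\tau^2$, give $\sigma^2\le C\Delta$. Next,
\[
\|(\Xi_z-\Xi_u)B\|_*\le C\kappa\ell(z-u)(|z|_N\vee|u|_N)^{m-1}.
\]
This is Taylor's formula if $|z|,|u|\le N$, and otherwise it follows from \eqref{eq:reg} term by term. The remaining terms are bounded by $C\kappa\mathcal E$, by integrating the estimates
\begin{align*}
\|(\delta_x-1)(\delta_y-1)B\|_*&\le C\kappa\ell(x)|y|_N&&(m=2),\\
\|(\delta_x-1)(\delta_y-1)(\delta_z-1)B\|_*&\le C\kappa\ell(x)|y|_N|z|_N&&(m=3),\\
\|(\delta_x-1+\tau(x)\partial)(\delta_y-1-\tau(y)\partial)B\|_*&\le C\kappa\ell(x)|y|_N^2&&(m=3).
\end{align*}
To check these, note that a factor whose variable $t$ lies in $[-N,N]$ is a measure of norm at most $2$ times $t\partial$, or times $t^2\partial^2$ in the case of $\delta_t-1-\tau(t)\partial$. Any other factor is $\delta_t-1$, possibly plus or minus $N\partial$. Expand the product, and use the second part of \eqref{eq:reg} on each term containing a derivative. A term with no derivative occurs only if all the variables are outside $[-N,N]$, and the first part of \eqref{eq:reg} applies to it. This proves \eqref{eq:Gamma}.

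As $r\le N$, the measure $\Phi_{r/2}$ is $Cr^{-m}$-regular in total variation, so $\|\Gamma\Phi_{r/2}\|\le C$. Comparing Fourier transforms,
\[
(\rho-\mu)\Phi_r=\Gamma\mu\Phi_r\sum_{j\ge0}\frac{(\Gamma\Phi_{r/2})^j}{(j+1)!}.
\]
A second use of \eqref{eq:Gamma}, with $B=\mu\Phi_r$, finishes the proof.
\end{proof}

\begin{thm}\label{thm:smooth}
For every non-degenerate infinitely divisible $X$ and every sum $S$,
\[
d_{W_m}(S,X)\le C\Delta_{m,\infty,1}.
\]
\end{thm}

\begin{proof}
As $d_{W_m}\le2$, we may assume that $\Delta\le\eps$. Take $r=(\Delta/\eps)^{1/m}$. For the norm defining $d_{W_m}$, the measure $\mu\Phi_r$ is $C$-regular, and $\|(\rho-\mu)H_r\|_*\le Cr^m$ by \eqref{eq:Bohr}. Now apply Lemma~\ref{lem:low}.
\end{proof}

\section{Self-Decomposable Limits}\label{sec:main}
Call $N$ \emph{admissible} if $\sigma^2+\int(u^2\wedge N^2)\nu(du)\le N^2$. By dominated convergence, every large $N$ is admissible.

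\begin{thm}\label{thm:main}
There are absolute constants $\eps,C>0$ with the following property. Let $X$ be non-degenerate and self-decomposable, let $m\in\{2,3\}$, and let $1\le p\le\infty$.

(i) If $N$ is admissible and $\Delta=\Delta_{m,p,N}\le\eps N^m$, then
\[
\|F_S-F_X\|_{L^p}\le C\,\omega_{m,p}(\Delta^{1/m}).
\]

(ii) If $(M_m)$ holds and $D_m<\infty$, then
\[
\|F_S-F_X\|_{L^p}\le C\,\omega_{m,p}(D_m^{1/m}).
\]
\end{thm}

For the rest of this section, $X$ is self-decomposable, $N$ is admissible and \eqref{eq:H} holds. Let $\bar\psi(u)=\psi(u)+\psi(-u)$ and $V(s)=\sigma^2+\int_{|u|\le s}u^2\nu(du)$. The function
\[
V(s)/s^2=\sigma^2/s^2+\int_0^1x\bar\psi(sx)dx
\]
is continuous, nonincreasing, and at least $\bar\psi(s)/2$. Set $M=1000$ and
\[
v=\inf\{s>0:V(s)\le Ms^2\},\qquad a=r\vee v,\qquad\eta=(r/a)^m,\qquad w=\eta a.
\]
Then $w\le r\le a\le N$, and
\begin{equation}\label{eq:psi}
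V(s)\le Ms^2,\qquad\bar\psi(s)\le2M,\qquad s\ge a.
\end{equation}
For $a\le s\le N$, let $\nu_s$ be the restriction of $\nu$ to $\{s<|u|\le N\}$, let $\lambda(s)$ be its mass, and let $\mu_s=\exp(\nu_s-\lambda(s))$. The first lemma bounds the high frequencies of $\mu_s$ by the modulus of smoothness of the whole law.

\begin{lem}\label{lem:target}
For $a\le s\le N$,
\[
\|\mu_sH_r\|\le Ce^{-\lambda(s)}\qquad\text{and}\qquad e^{-\lambda(s)}\le Cs^{m-1/p}\,\frac{\omega(r)}{r^m}.
\]
\end{lem}

\begin{proof}
By monotonicity and \eqref{eq:psi}, the density of $\nu_s$ has variation at most $4M/s$. Hence, for $0<t\le s$,
\[
\|\nu_sH_{2t}\|\le\int\|(1-\delta_x)\nu_s\|\,|\Phi_{2t}|(dx)\le C.
\]
Since $\hat H_{2t}=1$ on the support of $\hat H_t$,
\begin{equation}\label{eq:factor}
\mu_sH_t=e^{-\lambda(s)}\exp(\nu_sH_{2t})H_t.
\end{equation}
Taking $t=r$ gives the first bound.

Write $\mu=\delta_x\mu_s\mu'\mu''$, where $\mu'$ is the compound Poisson law of the jumps outside $[-N,N]$, and $\mu''$ is centered and infinitely divisible with variance $V(s)$. As $\nu(|u|>N)\le1$, $\mu'$ has an inverse of norm at most $e^2$. On $[-4/s,4/s]$, $\widehat{\mu''}$ has modulus at least $e^{-8M}$ and derivative at most $\sqrt M s$ in modulus. By \eqref{eq:CB}, there is $K$ with $\|K\|\le C$ and $K\mu''=\Phi_{s/2}$. Then \eqref{eq:factor}, with $t=s$, yields
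\[
e^{-\lambda(s)}P_s=\mu H_s\,\delta_{-x}K(\mu')^{-1}\exp(-\nu_sH_{2s}).
\]
By \eqref{eq:Jack}, $s^{1/p}e^{-\lambda(s)}\le C\omega(s)\le C(s/r)^m\omega(r)$.
\end{proof}

We next isolate the summands which imitate a large jump of $X$. Disintegrating $\pi$ on $\{z\ne0\}$ gives independent pairs $(Z_k,U_k)$ whose laws add up to $\pi$ on that set. Let
\[
\mathcal G=\{(z,u):a<|u|\le N,\ |z-u|\le|u|/2\},\qquad q_k=\bbp((Z_k,U_k)\in\mathcal G).
\]
On $\mathcal G$ we have $|z|>a/2$ and $|u|\le2|z|_N$. By Markov's inequality,
\begin{equation}\label{eq:q}
\sum_kq_k^2\le\sum_k\bbp(|Z_k|>a/2)^2\le2^m\mathcal E/a^m\le\eta/4.
\end{equation}
Let $(L_k,T_k)$ have the law of $(Z_k,U_k)$ conditioned to lie in $\mathcal G$ (any law on $\bbr^2$ if $q_k=0$). Let $Y_k$ have the law of $Z_k$ given the complementary event. Take all these pairs and variables independent, and let $\gamma$ be the law of $Y=\sum_kY_k$.

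\begin{lem}\label{lem:small}
We have $|\gamma H_{2r}|_p\le C\eta a^{1/p}$, and $Q(Y-Y_k,w)\le C\eta$ for every $k$.
\end{lem}

If $r\ge v$, then $a=r$ and $\eta=1$, and the lemma is trivial. The case $r<v$ is treated in the Appendix. We can now prove the central estimate.

\begin{prop}\label{prop:high}
$|\rho H_r|_p\le C\omega(r)$.
\end{prop}

\begin{proof}
{\it Step 1: a conditional expansion.} Let $s_j=2^ja$ for those $j\ge0$ with $s_j<N$, and let $I_j=\{s_j<|u|\le(2s_j)\wedge N\}$. Write $\bbe'$ for the expectation given $(Y_k)_k$, and put $d_k=L_k-Y_k-T_k$,
\[
\Theta_j=\sum_kq_k\bbe'\big[\bbone_{T_k\in I_j}(\delta_{T_k+d_k}-\delta_{T_k})\big],\qquad
\zeta_j=\sum_kq_k\bbe'\big[\bbone_{T_k\in I_j}|d_k|_N\big].
\]
Let $\Theta=\sum_j\Theta_j$ and $\Theta_{<j}=\sum_{l<j}\Theta_l$. A pair with $a<|u|\le N$ which is not in $\mathcal G$ costs at least $a^m/2$. Therefore
\[
\sum_kq_k\bbe\delta_{T_k}=\nu_a-\nu',\qquad\nu'\ge0,\quad\|\nu'\|\le C\eta.
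\]
By \eqref{eq:psi}, this measure has density at most $C/s_j$ and mass at most $C$ on $I_j$. In particular $\|\Theta_j\|\le C$. Since $|d_k|_N\le\ell(L_k-T_k)+|Y_k|_N$, $|T_k|\le2|L_k|_N$ and $\bbe|Y_k|_N\le2\bbe|Z_k|_N$,
\begin{equation}\label{eq:zeta}
\bbe\sum_js_j^{m-1}\zeta_j\le2\Delta+C\mathcal E\le Cr^m,\qquad\text{whence}\quad\bbe\zeta_j\le C2^{-j}w.
\end{equation}

The sum $S$ has the law of $c_0+Y+\sum_kb_k(L_k-Y_k)$, where the $b_k$ are further independent Bernoulli variables with means $q_k$. Put $A_k=q_k(\bbe'\delta_{L_k-Y_k}-1)$. The conditional law of the last sum is $\prod_k(1+A_k)=B\mu_ae^\Theta$, where
\[
B=\exp(\|\nu'\|-\nu')\prod_k(1+A_k)e^{-A_k}.
\]
Since $\|(1+A_k)e^{-A_k}-1\|\le Cq_k^2$, \eqref{eq:q} gives $\|B-1\|\le C\eta$. Thus
\begin{equation}\label{eq:rho}
\rho H_r=\delta_{c_0}\bbe\big[\delta_YB\mu_ae^\Theta\big]H_rH_{2r}.
\end{equation}
Telescoping twice,
\begin{align}
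e^\Theta&=1+\Theta+\sum_j(e^{\Theta_j}-1-\Theta_j)e^{\Theta_{<j}}+\sum_{j<l}(e^{\Theta_j}-1)\Theta_le^{\Theta_{<j}}\nonumber\\
&=1+\Theta+\sum_{j\le l}B_{jl}\Theta_j\Theta_le^{\Theta_{<j}},\qquad\|B_{jl}\|\le C.\label{eq:tel}
\end{align}

{\it Step 2: the quadratic terms.} As $|(\delta_d-1)H_{2r}|_1\le C(|d|\wedge r)$,
\begin{equation}\label{eq:L1}
|\Theta_lH_{2r}|_1\le C\zeta_l.
\end{equation}
The distribution function of $(\delta_{u+d}-\delta_u)(\delta_{u'+d'}-\delta_{u'})$ is bounded by $2$. It vanishes at $x$ unless $|u+u'-x|\le2|d|$ or $|u+u'-x|\le2|d'|$. For fixed $u,d,x$, the $u'\in I_l$ satisfying the first inequality have $\nu$-mass at most $C\min(1,|d|/s_l)\le C|d|_N/s_l$, and symmetrically for the second. Hence
\[
|\Theta_j\Theta_l|_\infty\le C(\zeta_j/s_l+\zeta_l/s_j).
\]
With \eqref{eq:L1} and \eqref{eq:interp}, this gives $|\Theta_j\Theta_lH_{2r}|_p\le Cs_j^{1/p}(\zeta_j/s_l+\zeta_l/s_j)$.

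The measure $\nu_a-\nu_{s_j}+\Theta_{<j}$ is nonnegative, and $\Theta_{<j}$ has mass zero. So $\mu_ae^{\Theta_{<j}}$ is the product of $\mu_{s_j}$ and a probability measure. By Lemma~\ref{lem:target}, for $j\le l$,
\begin{align*}
|\Theta_j\Theta_l\mu_ae^{\Theta_{<j}}H_rH_{2r}|_p
&\le C\frac{\omega(r)}{r^m}s_j^m\Big(\frac{\zeta_j}{s_l}+\frac{\zeta_l}{s_j}\Big)\\
&\le C\frac{\omega(r)}{r^m}2^{j-l}\big(s_j^{m-1}\zeta_j+s_l^{m-1}\zeta_l\big).
\end{align*}
By \eqref{eq:zeta}, the last sum in \eqref{eq:tel} contributes at most $C\omega(r)$ to $|\rho H_r|_p$.

{\it Step 3: the terms $1+\Theta$.} By Lemma~\ref{lem:target}, $\eta a^{1/p}\|\mu_aH_r\|\le C\omega(r)$. In view of \eqref{eq:rho}, it remains to prove that
\begin{equation}\label{eq:goal}
\big|\bbe[\delta_YB(1+\Theta)]H_{2r}\big|_p\le C\eta a^{1/p}.
\end{equation}
The distribution function of $\delta_{u+d}-\delta_u$ vanishes at $x$ unless $|u-x|\le|d|$. Separating $|d_k|\le a$ from $|d_k|>a$ gives $|\Theta_j|_\infty\le Ca/s_j+\zeta_j/a$. By \eqref{eq:zeta}, \eqref{eq:L1} and \eqref{eq:interp}, $\bbe|(1+\Theta)H_{2r}|_p\le Ca^{1/p}$. Since $\|B-1\|\le C\eta$, we may replace $B$ by $1$ in \eqref{eq:goal}. The term $\bbe\delta_Y=\gamma$ is covered by Lemma~\ref{lem:small}. For the others,
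\[
\big|\bbe[\delta_Y\Theta_j]\big|_\infty\le\sup_x\sum_kq_k\bbp\big(T_k\in I_j,\ |Y+T_k-x|\le|d_k|\big).
\]
The events $|d_k|\le w$ contribute at most $Cw/s_j$, as one sees by replacing $|d_k|$ with $w$ and conditioning on $Y$. On $|d_k|>w$, condition instead on $(Y_k,L_k,T_k)$. Lemma~\ref{lem:small} gives $Q(Y-Y_k,2|d|)\le C|d|_N/a$ for $|d|>w$, so these events contribute at most $C\bbe\zeta_j/a$. By \eqref{eq:zeta} and \eqref{eq:L1},
\[
\big|\bbe[\delta_Y\Theta_j]H_{2r}\big|_\infty\le C2^{-j}\eta,\qquad\big|\bbe[\delta_Y\Theta_j]H_{2r}\big|_1\le C2^{-j}\eta a.
\]
Summing over $j$ and using \eqref{eq:interp} proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=(\Delta/\eps)^{1/m}$, $\kappa=\omega(r)/r^m$ and $B=\mu\Phi_r$. Lemma~\ref{lem:target}, at $s=N$, gives $N^{1/p-m}\le C\kappa$, and \eqref{eq:Jack} gives $|\partial^mB|_p\le C\kappa$. For $1\le j<m$, writing $1=\Phi_N+H_N$ and using \eqref{eq:Bohr},
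\[
|\partial^jB|_p\le CN^{1/p-j}+CN^{m-j}|\partial^mB|_p\le C\kappa N^{m-j}.
\]
Also $|(\delta_t-1)B|_p\le\min(|t|\,|\partial B|_p,\,C|t|^{1/p})\le C\kappa N^{m-1}\ell(t)$. Thus $B$ is $C\kappa$-regular for $|\cdot|_p$. By Lemma~\ref{lem:low}, Proposition~\ref{prop:high} and \eqref{eq:Jack},
\[
|\rho-\mu|_p\le|(\rho-\mu)\Phi_r|_p+|\rho H_r|_p+|\mu H_r|_p\le C\omega(r)\le C\omega(\Delta^{1/m}).
\]
This is (i). Part (ii) follows from Lemma~\ref{lem:comp}(ii) by taking $N$ large.
\end{proof}

\begin{rem}
If $X$ is normal, then $D_3\le\frac43\sum_k\bbe|Z_k|^3$ and $\omega_{3,p}(r)\le Cr^3\sigma^{1/p-3}$. Part (ii) is then the Berry--Esseen inequality for non-identically distributed summands, together with its $L^p$ versions. These are not used in the proof.
\end{rem}

\section{Optimality}\label{sec:opt}
In this section, $X$ is integrable with $\sigma=0$ if $m=2$, and square integrable if $m=3$. Any such infinitely divisible $X$ is the weak limit of sums satisfying $(M_m)$, with $D_m\to0$. Indeed, let $\nu^h$ be the restriction of $\nu$ to $\{|u|>h\}$, and take $n$ summands with law $1+(\nu^h-\|\nu^h\|)/n$. If $m=3$, add $n$ identically distributed symmetric two-point summands which supply the missing variance. Choose $c_0$ so that the means agree. For fixed $h$,
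\begin{equation}\label{eq:approx}
D_m\le\int_{|u|\le h}|u|^m\nu(du)+O(n^{-1/2}),
\end{equation}
and the weak convergence follows from Lemma~\ref{lem:comp} and Theorem~\ref{thm:smooth}.

\begin{thm}\label{thm:opt}
Let $X$ be as above and self-decomposable, let $r>0$, and let $e(r)$ be the supremum of $\|F_S-F_X\|_{L^p}$ over all sums satisfying $(M_m)$ and $D_m\le r^m$. Then
\[
C^{-1}\vartheta\,\omega_{m,p}(r)\le e(r)\le C\,\omega_{m,p}(r),
\]
where $\vartheta=1$ if $m=2$, and $\vartheta=\min(1,V(r)/r^2)$ if $m=3$. In the second case, $\vartheta\ge\min(1,V(1))>0$ for all $r\le1$.
\end{thm}

\begin{proof}
Only the lower bound needs proof. Let $0<|t|\le r/C_0$, with $C_0$ a large absolute constant. The $L^p$ distance between distribution functions is lower semicontinuous under weak convergence.

If $m=2$, add a symmetric summand $\pm t$ to the sums just constructed. Then $D_2\le\frac32t^2+o(1)$, and the laws converge to $\mu(\delta_t+\delta_{-t})/2$. Hence $e(r)\ge\frac12|(\delta_t-1)^2\mu|_p$.

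If $m=3$, consider the probability measures
\[
A_+=1-\frac\vartheta3+\frac\vartheta{12}(\delta_{3t}+3\delta_t),\qquad A_-=1-\frac\vartheta3+\frac\vartheta{12}(3\delta_{2t}+1).
\]
They have the same mean and the same variance, which is at most $\vartheta t^2\le V(|t|)$. Multiply $\sigma^2$ and the part of $\nu$ on $\{|u|\le|t|\}$ by a common factor in $[0,1]$, and change $b$, to obtain a law $\mu'$ such that $\mu'A_\pm$ have the mean and variance of $\mu$. Approximate $\mu'$ by sums as above (by a constant if it is degenerate), and add a summand of law $A_+$ or $A_-$. Relative to $X$, both sequences satisfy $(M_3)$ and $D_3\le C|t|^3+o(1)$. Since $\mu$ is the product of $\mu'$ and a probability measure,
\[
2e(r)\ge|(A_+-A_-)\mu'|_p\ge\frac\vartheta{12}|(\delta_t-1)^3\mu|_p.
\]
In both cases, take the supremum over $t$ and use $\omega(r)\le C\omega(r/C_0)$.
\end{proof}

\begin{rem}
(i) Theorem~\ref{thm:main} is false for general infinitely divisible laws, even with a constant depending on the law. Take $\sigma=0$ and $\nu=\sum_{j\ge1}j^2\delta_{2^{-j}}$. Choosing $j$ with $2^{-j}|\xi|\in[1,2)$ shows that $-\ln|\hat\mu(\xi)|\ge(\ln|\xi|)^2/C$ for $|\xi|\ge2$. The derivatives of $\ln\hat\mu$ are bounded, so the density is a Schwartz function and $\omega_{2,p}(r)=O(r^2)$. For $h=2^{-l-1}$ and $n$ large, the sums in \eqref{eq:approx} have $D_2\le Cl^24^{-l}$. But they take values in a translate of $2^{-l}\mathbb Z$, and so $\|F_S-F_X\|_{L^p}\ge2^{-l}/C$.

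(ii) There is no analogue for $m=4$. A normalized sum of $n$ Rademacher variables has the first three moments of the normal law and $D_4=O(1/n)$, yet its distance to that law is of order $n^{-1/2}$.
\end{rem}

\section{Applications}\label{sec:app}
A non-degenerate self-decomposable law has a density $f_X$, which is unimodal by Yamazato's theorem (see \cite[Theorems 27.13 and 53.1]{Sa}). This makes the Wasserstein bound explicit.

\begin{cor}\label{cor:W}
Let $X$ be self-decomposable. Under $(M_2)$,
\[
W_1(S,X)\le C\sqrt{D_2}\,Q(X,\sqrt{D_2})\le C\|f_X\|_\infty D_2,\qquad d_K(S,X)\le C\|f_X\|_{Lip}D_2.
\]
A bound $W_1(S,X)=O(D_2)$ holds over all such sums if and only if $f_X$ is bounded. A bound $d_K(S,X)=O(D_2)$ holds if and only if $f_X$ is Lipschitz.
\end{cor}

\begin{proof}
By unimodality, $\|(\delta_t-1)\mu\|\le2Q(X,|t|)$, so $\omega_{2,1}(r)\le2rQ(X,r)$. Conversely, with $g(x)=F_X(x+r)-F_X(x)$,
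\[
\omega_{2,1}(r)\ge\int|g(x+r)-g(x)|dx\ge2\sup_y\int_y^{y+r}g=2\sup_y\bbe(r-|X-y|)_+\ge rQ(X,r).
\]
Next, $\omega_{2,\infty}(r)\le r^2\|f_X\|_{Lip}$, while $\omega_{2,\infty}(r)=O(r^2)$ forces $F_X''\in L^\infty$ in the sense of distributions. Now apply Theorems~\ref{thm:main} and \ref{thm:opt}.
\end{proof}

We turn to the bound of \cite{AH}. Let $\sigma=0$, let $X$ and the $Z_k$ be integrable, and let $L\ge1$. For $t\ne0$, let $J_t$ be the set of $u$ with the sign of $t$ and $|t|\le|u|\le L$. The kernels of \cite{Xu,AH} are $K_\nu(t)=\int_{J_t}|u|\nu(du)$ and $K_k(t)=\bbe|Z_k|\bbone_{Z_k\in J_t}$. With $g_\nu(x)=\int|u|(|u|\wedge|x|)\nu(du)$, set
\begin{align*}
\mathcal B={}&|\bbe S-\bbe X|+\int_{|u|>L}|u|\nu(du)+\sum_k\bbe|Z_k|\bbone_{|Z_k|>L}\\
&+\sum_k\Big\|K_k-\frac{K_\nu}n\Big\|_{L^1}+\frac1n\sum_k\bbe g_\nu(Z_k).
\end{align*}
In part (i) of \cite[Theorems 6.1 and 6.2]{AH}, $g_\nu(x)\le|x|\int|u|\nu(du)$. In part (ii), and in the notation used there, $g_\nu(x)\le(C_1+C_2)|x|^{\beta/(\beta+\gamma)}$. So in both parts $\mathcal B$ is at most the bound given there for $d_{W_2}(S,X)$, times a constant depending only on the target.

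\begin{cor}\label{cor:AH}
In this setting, $d_{W_2}(S,X)\le C\mathcal B$ for every infinitely divisible $X$. If $X$ is self-decomposable, there is $C_X$, depending only on its law, such that whenever $\mathcal B\le1/C_X$,
\[
\|F_S-F_X\|_{L^p}\le C_X\,\omega_{2,p}(\sqrt{\mathcal B}),\qquad1\le p\le\infty.
\]
In particular, $W_1(S,X)\le C_X\mathcal B$ if $f_X$ is bounded, as happens when $\bar\psi(0+)>1$, and $d_K(S,X)\le C_X\mathcal B$ if $f_X$ is Lipschitz, as happens when $\bar\psi(0+)>2$. Both apply when $\int_{|u|\le1}|u|\nu(du)=\infty$.
\end{cor}

\begin{proof}
Let $R_L$ be defined as $R$ is, from the restrictions of $\nu_S$ and $\nu$ to $[-L,L]$. Then $\|R-R_L\|_{L^1}\le\mathcal B$. With $K=\sum_kK_k-K_\nu$, Fubini's theorem gives
\[
R_L(t)=\frac{K(t)}t-\int_t^\infty\frac{K(x)}{x^2}dx\quad\text{for a.e. }t>0,
\]
and similarly for $t<0$. Hence $\int|t||R_L(t)|dt\le\frac32\|K\|_{L^1}\le\frac32\mathcal B$.

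Let $\bar Z=|Z_k|\bbone_{|Z_k|\le L}$, and let $\bar Z'$ be an independent copy. Then
\[
(\bbe\bar Z)^2\le2\bbe\bar Z(\bar Z\wedge\bar Z')=2\bbe\int_{|t|\le\bar Z'}K_k(t)dt\le2\Big\|K_k-\frac{K_\nu}n\Big\|_{L^1}+\frac2n\bbe g_\nu(Z_k).
\]
Moreover $\bbe|Z_k|\,\bbe(|Z_k|\wedge1)\le(\bbe\bar Z)^2+2\bbe|Z_k|\bbone_{|Z_k|>L}$. By Lemma~\ref{lem:comp}(i), $\Delta_{2,p,N}\le CN\mathcal B$ for all $N\ge1$, and Theorems~\ref{thm:smooth} and \ref{thm:main} apply.

Finally, if $\theta<\bar\psi(0+)$, then $\bar\psi\ge\theta$ near $0$, so that $|\hat\mu(\xi)|=O(|\xi|^{-\theta})$. Fourier inversion gives the stated regularity of $f_X$. If $\int_{|u|\le1}|u|\nu(du)=\infty$, then $\bar\psi(0+)=\infty$.
\end{proof}

The third order bound detects every instance of convergence. Any null array can be centered as in the next statement by uniformly small shifts.

\begin{cor}
Let $X$ be self-decomposable and let $N$ be admissible. Let $S_n=c_{n,0}+\sum_kZ_{n,k}$, where $(Z_{n,k})$ is a null array with $\bbe\tau(Z_{n,k})=0$. Then $S_n$ converges in law to $X$ if and only if $\Delta_{3,\infty,N}\to0$.
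\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}, as $F_X$ is continuous. Conversely, by the classical criterion \cite[Theorem VII.2.35]{JS}, convergence implies that $\beta_1\to0$, that $\beta_2\to0$, and that $\nu_{S_n}\to\nu$ weakly on $\{|u|>h\}$ for each $h>0$. In particular $\int\tau^2d\nu_{S_n}$ is bounded, and $\mathcal E\le\max_k\bbe|Z_{n,k}|_N\int\tau^2d\nu_{S_n}\to0$. Matching all the mass in $[-h,h]$ with the origin costs $O(h)$, uniformly in $n$. On $\{|u|>h\}$, send the vanishing excess of mass to the origin and use Skorokhod's coupling for the rest. The cost function is bounded, continuous and zero on the diagonal, so this part costs $o(1)$. Hence $\mathcal T\to0$.
\end{proof}

\begin{exmp}
(i) Let $X$ be gamma with shape parameter $\theta$. As $r\to0$, $\omega_{2,1}(r)\asymp r^{\min(2,1+\theta)}$ and $\omega_{2,\infty}(r)\asymp r^{\min(2,\theta)}$. Among the sums with $\bbe S=\bbe X$ and $D_2\le\delta$, the largest Wasserstein distance is therefore of exact order $\delta^{\min(1,(1+\theta)/2)}$, and the largest Kolmogorov distance is of exact order $\delta^{\min(1,\theta/2)}$. No logarithm appears at $\theta=1$ or $\theta=2$. Smoothing a $d_{W_2}$ bound of order $\delta$ gives only $\delta^{1/2}$ and, for $\theta\ge1$, $\delta^{1/3}$.

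(ii) Let $X$ have the Dickman law, for which $\psi=\bbone_{(0,1)}$ and $\bbe X=1$. Let $c_0=0$, and let $Z_k$ be $k/n$ times a Bernoulli variable of mean $1/k$. Then $|K_k(t)-K_\nu(t)/n|\ge\min(t,1-t)/n$ on $(0,1)$. So $\mathcal B\ge1/4$, and the bound of \cite[Theorem 6.1]{AH} does not tend to zero. On the other hand $|R(t)|\le1/(nt)$ on $(0,1)$, so that $D_2\le2/n$ and $W_1(S,X)=O(1/n)$.

(iii) Let $X$ be symmetric stable with $\nu(|u|>t)=t^{-\alpha}$, $\alpha\in(0,2)\setminus\{1\}$. Let $c_0=0$, and let the $Z_k$ be symmetric with $\bbp(|Z_k|>t)=\min(1,t^{-\alpha}/n)$. For $m=2$ and $p=\infty$, $\mathcal T+|\beta_2|=O(n^{1-2/\alpha})$ and $\mathcal E=n(\bbe|Z_1|_N)^2$. This recovers the classical rate $d_K(S,X)=O(n^{-\min(1,2/\alpha-1)})$, including the non-integrable range $\alpha<1$.
\end{exmp}

We close with three directions which remain open. First, the optimality in Theorem~\ref{thm:opt} refers to the worst sum with a given discrepancy. Particular sums can do better, as the Kolmogorov bounds of \cite{BhSc,Bh} for weighted Dickman sums show, and we have no two-sided estimate for each individual sum. Second, the absolute constants produced by the proof are very large. Third, Lemma~\ref{lem:target} uses a L\'evy density of bounded variation away from the origin, which self-decomposability does not provide in higher dimensions.

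\appendix
\section{Appendix}
We prove Lemma~\ref{lem:small} when $r<v$. Then $a=v$ and $V(a)=Ma^2$, and $\Delta\le\eps wa^{m-1}$.

Let $\tilde Y_k$ be independent, with the law of $Z_k$ given $|Z_k|\le a/2$. This event has probability at least $1/2$ by \eqref{eq:q}. Let $\varphi_k$ be the characteristic function of $\tilde Y_k-\bbe\tilde Y_k$. With primes denoting independent copies, put
\[
\Psi(\xi)=\frac12\sum_k(1-|\varphi_k(\xi)|^2)=\frac14\sum_k\bbe\big|e^{i\xi(\tilde Y_k-\tilde Y_k')}-1\big|^2.
\]
The function $\sqrt\Psi$ is even and subadditive, and
\begin{equation}\label{eq:Psi}
2\Psi(\xi)\ge\sum_k\bbe\big[(1-\cos\xi(Z_k-Z_k'))\bbone_{|Z_k|\vee|Z_k'|\le a/2}\big].
\end{equation}
Let $\phi$ be the odd function equal to $\min(x,(1-x)_+)$ for $x\ge0$. For $\xi\ge1/a$,
\begin{equation}\label{eq:var}
\Big|\sum_k\Var\phi(\xi Z_k)-\xi^2\sigma^2-\int\phi(\xi u)^2\nu(du)\Big|\le C\xi^m\Delta.
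\end{equation}
Indeed, with $f(x)=\phi(\xi x)^2-\xi^2\tau(x)^2$, the quantity to be bounded equals
\[
\xi^2\beta_2+\int fd(\nu_S-\nu)-\sum_k\big((\bbe\phi(\xi Z_k))^2-\xi^2c_k^2\big).
\]
Here $\xi^2|\beta_2|\le\xi^m\Delta$, since $\xi N\ge1$. As $f$ vanishes for $|x|\le1/(2\xi)$, we have $|f'(x)|\le C\xi^m|x|^{m-1}$, and \eqref{eq:T} applies. The last sum is at most $C\xi^m\mathcal E$ in modulus, because $|\phi(\xi x)|\le\xi|x|_N$ and $|\phi(\xi x)-\xi\tau(x)|\le C(\xi|x|_N)^{m-1}$.

\begin{lem}\label{lem:Psi}
For $0<\xi\le1/w$, $\ \Psi(\xi)\ge100\ln\min(a\xi,1/(w\xi))-C$.
\end{lem}

\begin{proof}
We may assume that $t:=1/\xi\le a/28$.

{\it Case 1: $V(t/2)\ge a^2$.} If $|x|,|y|\le1$, then $1-\cos(x-y)\ge\frac13(\phi(x)-\phi(y))^2$. If $|y|>1$, then $(\phi(x)-\phi(y))^2\le(|x|\wedge1)^{m-1}(|y|\wedge1)$. So \eqref{eq:Psi} and \eqref{eq:var} give
\[
\Psi(\xi)\ge\frac13\sum_k\Var\phi(\xi Z_k)-\xi^m\mathcal E\ge\frac13\xi^2V(t/2)-C\xi^m\Delta.
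\]
Since $w\le a$ and $w\xi\le1$, we have $\xi^m\Delta\le\eps(a\xi)^2$. The constant $C$ does not depend on $\eps$, so $\Psi(\xi)\ge(a\xi)^2/4$ for $\eps$ small, which suffices.

{\it Case 2: $V(t/2)<a^2$.} Let $s=\max(14t,a\sqrt{w\xi})\le a$, and set
\[
\chi(x)=\min\big(x^2/s^2,\,1,\,(2-4|x|/a)_+\big),\qquad f(x)=\chi(x)(1-\cos\xi x).
\]
Then $\chi(x)+|x\chi'(x)|\le C(|x|_N/s)^{m-1}$, so $|f'(x)|\le C\xi(|x|/s)^{m-1}$. The integrand in \eqref{eq:Psi} is at least $f(Z_k)-\xi\chi(Z_k)|Z_k'|_N$. By \eqref{eq:T} and the choice of $s$,
\[
2\Psi(\xi)\ge\int fd\nu-C\xi\Delta/s^{m-1}\ge\int fd\nu-C.
\]
Let $G(u)=\min(1,u^2/s^2)\bar\psi(u)/u$. Since $G(u)/u$ is nonincreasing, $G(u-\pi t)\ge G(u)/2$ for $u\ge7t$ (in this paragraph $\pi$ is the number). Therefore
\[
2\int fd\nu\ge\int_{7t}^{a/4}\big[G(u)(1-\cos\xi u)+G(u-\pi t)(1+\cos\xi u)\big]du\ge\int_{7t}^aG-16M.
\]
Put $\tilde V(x)=\int_{7t}^xu\bar\psi(u)du$. As $V(7t)\le196V(t/2)$, we have $\tilde V(a)\ge800a^2$. The ratio $\tilde V(x)/(x^2-49t^2)$ is nonincreasing, so $\tilde V(x)\ge600x^2$ on $[14t,a]$. By Fubini's theorem,
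\[
\int_{7t}^aG\ge\int_s^a\frac{2\tilde V(x)}{x^3}dx\ge1200\ln\frac as.
\]
Thus $\Psi(\xi)\ge300\ln(a/s)-C$, where $a/s=\min(a\xi/14,(w\xi)^{-1/2})$. The lemma follows.
\end{proof}

The next lemma uses the level set method of Hal\'asz \cite{Ha}, in the form given by Friedland and Sodin \cite{FS}.

\begin{lem}\label{lem:int}
$\int_{|\xi|\le1/w}e^{-\Psi(\xi)/2}d\xi\le C/a$.
\end{lem}

\begin{proof}
For $y\ge0$, let $E_y=\{|\xi|\le1/w:\Psi(\xi)\le y\}$. If two points of $E_y$ are at distance $x\in(0,1/w]$, then $\Psi(x)\le4y$. Lemma~\ref{lem:Psi} then gives $\min(ax,1/(wx))\le h$, where $h=Ce^{y/25}\ge1$. Hence an interval shorter than $1/(wh)$ meets $E_y$ in a set of diameter at most $h/a$. As $Ch$ such intervals cover $[-1/w,1/w]$, the measure of $E_y$ is at most $Ce^{2y/25}/a$. Integrate this against $\frac12e^{-y/2}dy$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For a set $J$ of indices, let $\gamma_J$ have characteristic function $\prod_{k\notin J}\varphi_k$. Given $J=\{k:|Y_k|>a/2\}$ and the variables $Y_k$, $k\in J$, the law of $Y$ is a translate of $\gamma_J$, and that of $Y-Y_k$ is a translate of $\gamma_{J\cup\{k\}}$. Moreover,
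\[
\sum_k\bbp(|Y_k|>a/2)\le2\pi(\{|z|>a/2\}\setminus\mathcal G)\le C.
\]
Indeed, the pairs with $|u|>N$ or $a/4<|u|\le a$ have mass at most $1+16M$, and every other pair in this set costs at least $a^m/C$. It follows that $\bbe e^{|J|/2}\le C$. By \eqref{eq:interp}, it suffices to show for each fixed $J$, with $C_J=Ce^{|J|/2}$, that
\begin{equation}\label{eq:three}
Q(\gamma_J,w)\le C_J\eta,\qquad|\gamma_JH_{2r}|_\infty\le C_J\eta,\qquad|\gamma_JH_{2r}|_1\le C_Jw.
\end{equation}

From $|x|\le e^{-(1-|x|^2)/2}$ we get $|\hat\gamma_J|\le C_Je^{-\Psi}$. Esseen's inequality $Q(\gamma_J,w)\le Cw\int_{|\xi|\le1/w}|\hat\gamma_J|$ (see \cite[Chapter 1]{Pe}) and Lemma~\ref{lem:int} give the first bound in \eqref{eq:three}.

Next, $\Var\tilde Y_k\le2a^2\Var\phi(Z_k/a)$, so $\sum_k\Var\tilde Y_k\le Ca^2$ by \eqref{eq:var}. The Cauchy--Schwarz inequality gives $|\varphi_k'|^2\le(1-|\varphi_k|^2)\Var\tilde Y_k$, and then
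\[
|\hat\gamma_J'|\le C_Ja\sqrt\Psi\,e^{-\Psi}\le C_Jae^{-\Psi/2}.
\]
Choose $s_*\in[2w,4w)$ of the form $2r/2^l$, $l\ge0$. Then $H_{2r}=H_{s_*}+\sum_sP_s$, where $s$ runs over $2s_*,4s_*,\dots,2r$. For the first term,
\[
|\gamma_JH_{s_*}|_1\le Cw,\qquad|\gamma_JH_{s_*}|_\infty\le\int Q(\gamma_J,|x|)\,|\Phi_{s_*}|(dx)\le C_J\eta.
\]
The support of $\hat P_s$ lies in $[-1/w,1/w]$. On it, Lemma~\ref{lem:Psi} and $\Psi\ge0$ give $e^{-\Psi/4}\le C\theta_s$, with $\theta_s=(s/a)^2+(w/s)^2\le5$. By Lemma~\ref{lem:int}, the integral of $e^{-\Psi}$ over this support is at most $C\theta_s^2/a$. The distribution function $f$ of $\gamma_JP_s$ has Fourier transform $\hat f=i\hat\gamma_J\hat P_s/\xi$. Since $s\le2a$,
\[
|\hat f|\le C_Jse^{-\Psi},\qquad|\hat f'|\le C_Jsae^{-\Psi/2}.
\]
Fourier inversion gives $|\gamma_JP_s|_\infty\le C_Js\theta_s/a$, and \eqref{eq:CB} gives $|\gamma_JP_s|_1\le C_Js\theta_s$. Finally, $\sum_ss\theta_s\le C(r^3/a^2+w)\le Cw$, which proves \eqref{eq:three}.
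\end{proof}

\end{document}
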